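\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\sE}{\mathsf E}
\newcommand{\sD}{\mathsf D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Multi-parameter twisted paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the cyclic $n$-linear, $n$-parameter twisted paraproducts map $L^{p_1}\times\dots\times L^{p_n}$ into $L^p$ for every $n\ge2$ and all H\"older exponents with $1<p_i<\infty$. This settles questions of Bernicot and Durcik, who treated $n=2$ and $n=3$ for certain exponents with $1<p<2$.
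\end{abstract}

\maketitle

\section{Introduction}

This article concerns multilinear multipliers in the plane whose symbols couple the horizontal frequency of each function to the vertical frequency of its neighbor. Our aim is to determine their range of boundedness, for any number of functions.

Fix $n\ge2$ and read all indices modulo $n$. Given bounded functions $m_1,\dots,m_n$ and Schwartz functions $f_1,\dots,f_n$ on $\R^2$, set
\begin{equation}\label{T}
T(f_1,\dots,f_n)(x,y):=\int_{\R^{2n}}\prod_{j=1}^n m_j(\xi_j,\eta_{j-1})\,\widehat f_j(\xi_j,\eta_j)\,e^{2\pi i(x\xi_j+y\eta_j)}\,d\xi\,d\eta .
\end{equation}
The symbols we have in mind are smooth away from the origin and satisfy
\begin{equation}\label{mih}
|\partial^\alpha m_j(\zeta)|\le|\zeta|^{-|\alpha|},\qquad |\alpha|\le 2n.
\end{equation}
Each factor $m_j$ carries its own scale, so that $T$ is an $n$-parameter operator. Here is our main result.

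\begin{theorem}\label{main}
Assume \eqref{mih}. Then $T$ extends to a bounded operator from $L^{p_1}(\R^2)\times\dots\times L^{p_n}(\R^2)$ into $L^p(\R^2)$ whenever $1<p_1,\dots,p_n<\infty$ and $1/p=1/p_1+\dots+1/p_n$.
\end{theorem}

Thus all target exponents $1/n<p<\infty$ are allowed. The values $p_i=1$ and $p_i=\infty$ must be excluded. Indeed, take for $m_i$ a multiple of $\xi/|(\xi,\eta)|$ and let the other symbols equal $1$. Dilating in $y$ and passing to the limit, one obtains the product of the functions $f_j$, $j\neq i$, with the Hilbert transform of $f_i$ in $x$.

For $n=2$ and $m_2=1$, the operator \eqref{T} is the {\it twisted paraproduct}, which arose in the work of Demeter and Thiele \cite{DT}. Kova\v c \cite{K} proved the first bounds for it, and the fiber-wise Calder\'on--Zygmund decomposition of Bernicot \cite{B} extended them to $1/2<p<2$. The bi-parameter operator, with two arbitrary symbols, was proposed by Muscalu and studied by Bernicot and Durcik \cite{BD}. They proved Theorem \ref{main}, for sufficiently smooth symbols, in two cases:
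\begin{itemize}
\item $n=2$ and $1<p<2$;
\item $n=3$, $1<p<2$ and $1/p_i+1/p_j>1/2$ for all $i\ne j$.
\end{itemize}
They posed the extension of the bilinear range as an open problem, and they raised the question of higher degrees of multilinearity. They also identified the obstacles. The symbols act on both fibers of every function, so the decomposition of \cite{B} is unavailable. Moreover, the operators that remain after a factor is removed need not be localized in frequency, which stops their iteration. As far as we know, no estimate was available for general symbols when $n\ge4$, nor when $n\geq 2$ and $p\le1$. Unlike in the theory of ordinary bi-parameter paraproducts \cite{MPTT}, the product form of the symbol cannot be replaced by the corresponding differential inequalities, even for $n=2$; see \cite{BD}.

We will prove Theorem \ref{main} under a weaker regularity hypothesis. Fix a smooth function $\chi$ which is supported in $\{1/4<|\zeta|_\infty<4\}$ and equals $1$ on $\{1/2\le|\zeta|_\infty\le2\}$. For a bounded function $m$, continuous away from the origin, consider the Fourier series on $[-5,5]^2$
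\begin{equation}\label{fourier}
\chi(\zeta)\,m(2^k\zeta)=\sum_{u\in\frac1{10}\Z^2}c_{k,u}\,e^{2\pi i u\cdot\zeta}.
\end{equation}
With $\jb u:=e+|u|$, put
\[
[m]_r:=\Big(\sum_u\big(\sup_{k\in\Z}|c_{k,u}|\,\log^2\jb u\big)^r\Big)^{1/r}.
\]

\begin{theorem}\label{main2}
For the exponents of Theorem \ref{main} and $r=\min(1,p)$,
\[
\|T(f_1,\dots,f_n)\|_p\lesssim\prod_{i=1}^n[m_i]_r\,\|f_i\|_{p_i}.
\]
\end{theorem}

Implicit constants may depend on $n$ and on the exponents. Condition \eqref{mih} gives $|c_{k,u}|\lesssim\jb u^{-2n}$, and $r>1/n$, so Theorem \ref{main2} contains Theorem \ref{main}.

The main point of the proof is algebraic. We show that the dyadic model of $T$ is a finite combination of {\it compositions of one-parameter operators}. To see this, one orders the scales by their successive records, and one splits each intermediate function according to which of its two frequencies is the larger. The intermediate functions may have exponents below $1$, and we measure them in a Hardy quasi-norm adapted to this splitting.

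The argument needs the one-parameter twisted paraproduct for all exponents. Averages of the triangular Hilbert transform are twisted paraproducts, and that transform has recently been bounded, first at the symmetric point \cite{O} and then in the full H\"older range \cite{THT}. We therefore claim no novelty for the one-parameter Lebesgue estimates. We give a short independent proof of the Hardy space version that we use.

The paper is organized as follows. Section 2 introduces the dyadic models and states their estimates. Section 3 deduces Theorem \ref{main2} from these. Section 4 proves the model estimates assuming the one-parameter case, and Section 5 proves that case. Section 6 contains two extensions.

\section{Dyadic model operators}

In this section, and in Sections 4 and 5, all functions are dyadic step functions on $[0,1)^2$. In particular, all sums are finite.

For $k\ge0$, let $X_k$ be the operator of averaging in $x$ over dyadic intervals of length $2^{-k}$. Put $dX_k:=X_{k+1}-X_k$ and $dX_{-1}:=X_0$. Define $Y_k$ and $dY_k$ in the same way in the variable $y$. We call $f$ {\it $X_k$-measurable} if $X_kf=f$, and similarly for $Y_k$.

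There are two kinds of models, the {\it chains}
\begin{equation}\label{chain}
\Pi_n(f_0,\dots,f_n):=\sum_{k_1,\dots,k_n\ge0}Y_{k_1}f_0\cdot\prod_{i=1}^{n-1}dX_{k_i}Y_{k_{i+1}}f_i\cdot dX_{k_n}f_n ,
\end{equation}
with $\Pi_0(f):=f$, and the {\it cycles}
\begin{equation}\label{cycle}
C_n(f_1,\dots,f_n):=\sum_{k_1,\dots,k_n\ge0}\ \prod_{i=1}^n dX_{k_i}Y_{k_{i+1}}f_i,\qquad k_{n+1}:=k_1 .
\end{equation}

We use the square functions
\[
S^xf:=\Big(\sum_{k\ge-1}|dX_kf|^2\Big)^{1/2},\qquad S^{xy}f:=\Big(\sum_{k,l\ge-1}|dX_kdY_lf|^2\Big)^{1/2},
\]
and the analogous $S^yf$. Their $L^p$ quasi-norms are denoted by $\|f\|_{p,x}$, $\|f\|_{p,xy}$ and $\|f\|_{p,y}$. For $1<p<\infty$ all three are equivalent to $\|f\|_p$, by Paley's inequality.

From now on the exponents are always related by H\"older scaling: the reciprocal of the exponent of an output is the sum of the reciprocals of the exponents of its inputs.

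\begin{theorem}\label{model}
For arbitrary exponents $0<p_i<\infty$,
\[
\|\Pi_n(f_0,\dots,f_n)\|_p\lesssim\prod_{i=0}^n\|f_i\|_{p_i,xy},\qquad
\|C_n(f_1,\dots,f_n)\|_p\lesssim\prod_{i=1}^n\|f_i\|_{p_i,xy}.
\]
\end{theorem}

\section{Reduction to the dyadic models}

We now derive Theorem \ref{main2} from Theorem \ref{model}. Each symbol is expanded in a Fourier series, and the resulting shifts cost only logarithms. This technique is due to Muscalu, in one parameter \cite{M1} and in several \cite{M3}. The passage from smooth to dyadic averages follows Kova\v c \cite{K}.

\subsection*{Shifted Littlewood--Paley operators}

Let $\varphi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\psi:=\varphi-\varphi(2\,\cdot)$. Denote by $P_k^s$ and $Q_k^s$ the Fourier multipliers on $\R$ with symbols
\[
\varphi(2^{-k}\xi)\,e^{2\pi is2^{-k}\xi}\qquad\text{and}\qquad\psi(2^{-k}\xi)\,e^{2\pi is2^{-k}\xi}.
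\]
Let $\sE_k$ be the dyadic averaging operator on $\R$ at scale $2^{-k}$, and let $\sD_k:=\sE_{k+1}-\sE_k$. The square function estimate of Jones, Seeger and Wright \cite{JSW} states that
\begin{equation}\label{jsw}
\Big\|\Big(\sum_{k\in\Z}|P^0_kf-\sE_kf|^2\Big)^{1/2}\Big\|_q\lesssim\|f\|_q,\qquad1<q<\infty .
\end{equation}
We also need the following form of the shifted square function estimate of \cite{M1}.

\begin{lemma}\label{shift}
Let $\alpha,\beta$ be fixed Schwartz functions with the same integral. For $s\in\R$ put $\theta:=\alpha(\cdot+s)-\beta$ and $\theta_k:=2^k\theta(2^k\cdot)$. If $1<q<\infty$ and $(c_k)$ is finitely supported with $|c_k|\le1$, then
\[
\Big\|\sum_kc_k\,\theta_k*f\Big\|_q+\Big\|\Big(\sum_k|\theta_k*f|^2\Big)^{1/2}\Big\|_q\lesssim\log\jb s\,\|f\|_q .
\]
\end{lemma}

\begin{proof}
One has $|\widehat\theta(\xi)|\lesssim\min(\jb s|\xi|,1,|\xi|^{-1})$ and
\[
\int_{|z|>2|t|}|\theta(z-t)-\theta(z)|\,dz\lesssim\min\big(|t|,1,\jb s/|t|\big).
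\]
Sum these bounds over dyadic dilates. It follows that the Fourier transform and the H\"ormander constant of $\sum c_k\theta_k$ are $O(\log\jb s)$. The Calder\'on--Zygmund theorem gives the first estimate, and Khintchine's inequality then gives the second.
\end{proof}

\subsection*{Links}

A {\it link} is a finite sum $L=\sum_jA_j\otimes B_j$, where the $A_j$ and $B_j$ are linear operators bounded on $L^q(\R)$ for all $1<q<\infty$. To links $L_i=\sum_jA^i_j\otimes B^i_j$, $1\le i\le n$, we associate the operator
\[
T[L_1,\dots,L_n](f_1,\dots,f_n):=\sum_{j_1,\dots,j_n}\prod_{i=1}^nA^i_{j_i}B^{i+1}_{j_{i+1}}f_i .
\]
Here the $A$'s act in $x$ and the $B$'s act in $y$. This expression is linear in each tensor $L_i$. Fix a large integer $K$. Two types of links will be relevant.

A {\it dyadic link of size $ab$} is one of the form $\sum_{|k|\le K}\sD_kA\otimes\sE_kB$, where $\|A\|_{q\to q}\lesssim_q a$ and $\|B\|_{q\to q}\lesssim_qb$ for all $1<q<\infty$.

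A {\it square link of size $ab$} is one of the form $\sum_jA_j\otimes B_j$, where the maps $f\mapsto(A_jf)_j$ and $f\mapsto(B_jf)_j$ have norms $O_q(a)$ and $O_q(b)$ from $L^q$ to $L^q(\ell^2)$ for all $1<q<\infty$.

\begin{lemma}\label{links}
Let $|c_k|\le1$. Each of
\[
\sum_{|k|\le K}c_k\,Q_k^s\otimes P_k^t,\qquad\sum_{|k|\le K}c_k\,P_k^s\otimes Q_k^t,\qquad\sum_{|k|\le K}c_k\,Q_k^s\otimes Q_k^t
\]
is a sum of a bounded number of dyadic and square links of size $\log\jb s\log\jb t$, uniformly in $K$.
\end{lemma}

\begin{proof}
The third sum is a square link by Lemma \ref{shift}. In the first sum we may replace $P_k^t$ by $\sE_k$, because the error is a square link by Lemma \ref{shift} and \eqref{jsw}. Put $c_k:=0$ for $|k|>K$, let $R:=\sum c_kQ^s_k$, and define
\[
Z_k:=\sum_{j<k}c_jQ_j^s-\sE_kR=(P_k^0-\sE_k)R-P_k^0\big(c_kQ_k^s+c_{k+1}Q^s_{k+1}\big).
\]
By Lemma \ref{shift} and \eqref{jsw}, both $R$ and the square function of $(Z_k)$ have norm $O(\log\jb s)$ on $L^q$. Since $c_kQ_k^s=\sD_kR+Z_{k+1}-Z_k$, summation by parts gives
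\begin{multline*}
\sum_{|k|\le K}c_kQ_k^s\otimes\sE_k=\sum_{|k|\le K}\sD_kR\otimes\sE_k-\sum_{|k|\le K}Z_{k+1}\otimes\sD_k\\
+Z_{K+1}\otimes\sE_{K+1}-Z_{-K}\otimes\sE_{-K}.
\end{multline*}
The right side consists of one dyadic link and three square links.

By symmetry, the second sum of the lemma equals $\sum_{|k|\le K}\sE_k\otimes\sD_kR'$ up to square links, where $R':=\sum c_kQ_k^t$. It remains to use the identity
\[
\sE_k\otimes\sD_k=(\sE_{k+1}\otimes\sE_{k+1}-\sE_k\otimes\sE_k)-\sD_k\otimes\sE_k-\sD_k\otimes\sD_k ,
\]
in which the first term on the right telescopes.
\end{proof}

For a single twisted paraproduct, a related estimate, logarithmic in one shift and polynomial in the other, is due to Lin and Slav\'ikov\'a \cite{LS}.

\begin{lemma}\label{linkbound}
If each $L_i$ is a dyadic or square link of size $a_ib_i$, and $1<p_i<\infty$, then
\[
\|T[L_1,\dots,L_n](f_1,\dots,f_n)\|_p\lesssim\prod_{i=1}^na_ib_i\,\|f_i\|_{p_i}.
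\]
\end{lemma}

\begin{proof}
First, chains and cycles on $\R^2$ with scales $|k_i|\le K$ satisfy the H\"older estimates uniformly in $K$. To see this, rescale so that $0\le k_i\le2K$. Enforce the upper restriction by applying $\sE_{2K+1}$ in $x$ to the corresponding functions, and approximate by step functions. Then apply Theorem \ref{model} on each unit square, and sum the $p$-th powers using H\"older's inequality. This proves the lemma when all links are dyadic.

Otherwise, write each square link as
\[
\sum_jA_j\otimes B_j=\E\Big(\sum_j\eps_jA_j\Big)\otimes\Big(\sum_j\eps_jB_j\Big),
\]
with random signs that are also independent from one link to another. For fixed signs, the cycle breaks at every square link. Thus the function to be estimated is $\E W_\eps$, where $W_\eps$ is a product of chains. The inputs of these chains are $g_i=A^iB^{i+1}f_i$, where $A^i,B^i$ are either the random sums above or the two operators in a dyadic link. Khintchine's inequality, used in each variable, gives
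\[
\big(\E\|g_i\|_{p_i}^{p_i}\big)^{1/p_i}\lesssim a_ib_{i+1}\|f_i\|_{p_i}.
\]
At each point, $W_\eps$ is a polynomial of degree at most $2n$ in the signs. All moments of such polynomials are equivalent, by Bonami's inequality \cite{Bo} and H\"older's inequality. Hence $|\E W_\eps|^p\lesssim\E|W_\eps|^p$, even when $p<1$. Consequently
\[
\|\E W_\eps\|_p^p\lesssim\E\prod_i\|g_i\|_{p_i}^p\le\prod_i\big(\E\|g_i\|_{p_i}^{p_i}\big)^{p/p_i},
\]
which proves the lemma.
\end{proof}

\subsection*{End of the reduction}

Let $\Psi:=\psi\otimes\varphi+\varphi\otimes\psi-\psi\otimes\psi$, so that $\Psi(\zeta)=(\varphi\otimes\varphi)(\zeta)-(\varphi\otimes\varphi)(2\zeta)$. The truncated symbols $m_i(\zeta)\sum_{|k|\le K}\Psi(2^{-k}\zeta)$ converge boundedly to $m_i$ away from the origin. By dominated convergence and Fatou's lemma, it suffices to treat them uniformly in $K$.

Since $\chi=1$ on the support of $\Psi$, formula \eqref{fourier} shows that a truncated symbol is the symbol of
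\[
\sum_{u=(s,t)}\ \sum_{|k|\le K}c_{k,u}\,\big(Q^s_k\otimes P^t_k+P^s_k\otimes Q^t_k-Q^s_k\otimes Q^t_k\big).
\]
The series converges absolutely when $[m_i]_r<\infty$. Insert this expansion for every $i$, and apply Lemmas \ref{links} and \ref{linkbound} for each choice of the shifts. Since $\|\cdot\|_p^r$ is subadditive, summing over the shifts yields Theorem \ref{main2}.

\section{Proof of Theorem \ref{model}}

The only non-classical estimate used in this section is the following one-parameter inequality. Its proof is postponed to Section 5.

\begin{theorem}\label{one}
For $0<p_0,p_1<\infty$ one has $\|\Pi_1(f,g)\|_p\lesssim\|f\|_{p_0,y}\|g\|_{p_1,x}$.
\end{theorem}

\subsection*{Hardy quasi-norms}

The Burkholder--Gundy inequality for dyadic martingales \cite{BG} gives
\begin{equation}\label{bg}
\|f\|_p\le\big\|\sup_k|X_kf|\big\|_p\lesssim\|f\|_{p,x},\qquad0<p<\infty .
\end{equation}
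For signs $\eps_k$, put $U^x_\eps:=\sum_{k\ge-1}\eps_k\,dX_k$, and define $U^y_\eps$ similarly. The Khintchine--Kahane inequality gives, for $0<p<\infty$,
\begin{equation}\label{kk}
\E\|U^y_\eps f\|_p^p\sim\|f\|_{p,y}^p,\qquad\E\|U^y_\eps f\|_{p,x}^p\sim\|f\|_{p,xy}^p .
\end{equation}
The same statements hold with $x$ and $y$ exchanged. Together they imply $\|f\|_{p,x}+\|f\|_{p,y}\lesssim\|f\|_{p,xy}$.

We split $f-X_0f=f^\flat+f^\sharp$, where
\[
f^\flat:=\sum_{k\ge0}dX_kY_kf,\qquad f^\sharp:=\sum_{k\ge0}dX_k(1-Y_k)f=\sum_{l\ge k\ge0}dX_kdY_lf .
\]
Both are partial sums of the double expansion of $f$, so neither operation increases $S^{xy}f$. The intermediate functions will be measured by
\[
\|f\|_{p,*}:=\|f\|_{p,x}+\|f^\sharp\|_{p,xy}.
\]
This quantity requires no vertical cancellation from $f^\flat$, which is essential when $p\le1$. By the preceding remarks,
\begin{equation}\label{star}
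\|f^\flat\|_{p,x}\lesssim\|f\|_{p,*}\lesssim\|f\|_{p,xy}.
\end{equation}
Finally, consider the ordinary paraproduct $\cP(f,g):=\sum_{k\ge0}dX_kf\cdot X_kg$. Its terms are its martingale differences in $x$. Hence, by \eqref{bg},
\begin{equation}\label{para}
\|\cP(f,g)\|_{p,x}\lesssim\|f\|_{p_0,x}\|g\|_{p_1,x}.
\end{equation}

\subsection*{Monotone chains}

For $n\geq1$, let $M_n$ be the part of the sum \eqref{chain} in which $k_1\le\dots\le k_n$. Thus $M_1=\Pi_1$.

\begin{lemma}\label{mono}
For $n\ge1$ and $0<p_i<\infty$,
\[
\|M_n(f_0,\dots,f_n)\|_p\lesssim\|f_0\|_{p_0,y}\prod_{i=1}^{n-1}\|f_i\|_{p_i,*}\cdot\|f_n\|_{p_n,x}.
\]
\end{lemma}

\begin{proof}
The case $n=1$ is Theorem \ref{one}. Let $n\ge2$, and abbreviate $\mathbf f=(f_0,\dots,f_{n-2})$, $f=f_{n-1}$ and $g=f_n$. There are $Y_k$-measurable functions $L_k$, depending only on $\mathbf f$, such that
\[
M_{n-1}(\mathbf f,h)=\sum_{k\geq0}L_k\,dX_kh,\qquad M_n(\mathbf f,f,g)=\sum_{0\le k\le l}L_k\cdot dX_kY_lf\cdot dX_lg .
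\]
For all $k,l\ge0$ we have $Y_l(L_k\,dX_kf^\sharp)=L_k\,dX_kY_lf^\sharp$. For $l\ge k$ this follows from the measurability of $L_k$. For $l\le k$ both sides vanish, because $Y_kdX_kf^\sharp=0$. Therefore
\begin{equation}\label{commute}
Y_lM_{n-1}(\mathbf f,f^\sharp)=M_{n-1}(\mathbf f,Y_lf^\sharp).
\end{equation}
Now use $dX_kY_lf=dX_kf^\flat+dX_kY_lf^\sharp$ for $l\ge k$, together with $\sum_{l\ge k}dX_lg=g-X_kg$. We obtain the identity
\begin{equation}\label{key}
M_n(\mathbf f,f,g)=M_{n-1}(\mathbf f,f^\flat)\,g-M_{n-1}\big(\mathbf f,\cP(f^\flat,g)\big)+M_1\big(M_{n-1}(\mathbf f,f^\sharp),g\big).
\end{equation}

The first two terms are controlled by the induction hypothesis, \eqref{bg}, \eqref{star} and \eqref{para}. For the third, Theorem \ref{one} requires a bound for $\|M_{n-1}(\mathbf f,f^\sharp)\|_{q,y}$, where $1/q=1/p-1/p_n$. By \eqref{commute}, \eqref{kk} and the induction hypothesis,
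\[
\|M_{n-1}(\mathbf f,f^\sharp)\|^q_{q,y}\sim\E\|M_{n-1}(\mathbf f,U^y_\eps f^\sharp)\|_q^q
\lesssim\Big(\|f_0\|_{p_0,y}\prod_{i=1}^{n-2}\|f_i\|_{p_i,*}\Big)^q\,\E\|U^y_\eps f^\sharp\|^q_{p_{n-1},x}.
\]
Since $q\le p_{n-1}$, Jensen's inequality and \eqref{kk} bound the last expectation by a multiple of $\|f^\sharp\|^q_{p_{n-1},xy}\le\|f\|^q_{p_{n-1},*}$.
\end{proof}

\subsection*{Monotone chains with a leading scale}

Next we require the horizontal frequency of $f_0$ to exceed all scales of the chain. Define
\[
N_n(f_0,\dots,f_n):=\sum_{k\ge0}M_n(dX_kf_0,f_1,\dots,f_{n-1},X_kf_n).
\]
In the $k$-th term all the $k_i$ are less than $k$, so every factor but the first is $X_k$-measurable. The $k$-th term is therefore $dX_kN_n(f_0,\dots,f_n)$. In particular,
\begin{equation}\label{commutex}
U^x_\eps N_n(f_0,\dots,f_n)=N_n(U^x_\eps f_0,f_1,\dots,f_n).
\end{equation}

\begin{lemma}\label{lead}
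For $n\ge1$ and $0<p_i<\infty$,
\[
\|N_n(f_0,\dots,f_n)\|_{p,x}\lesssim\|f_0\|_{p_0,xy}\prod_{i=1}^{n-1}\|f_i\|_{p_i,*}\cdot\|f_n\|_{p_n,x}.
\]
\end{lemma}

\begin{proof}
The right side does not change when $f_0$ is replaced by $U^x_\eps f_0$. By \eqref{commutex} and \eqref{kk}, it is enough to bound the $L^p$ quasi-norm of $N_n$.

For $n=1$, separating the scales $l<k$ and $l\ge k$ gives
\[
M_1(dX_kf^\flat,g)=M_1(dX_kf,X_kg)+dX_kf^\flat\cdot(g-X_kg).
\]
Summing in $k$, we get
\[
N_1(f,g)=M_1(f^\flat,g)-f^\flat g+\cP(f^\flat,g).
\]
Since $\|f^\flat\|_{p_0,xy}\le\|f\|_{p_0,xy}$, the claim follows from Theorem \ref{one}, \eqref{bg} and \eqref{para}.

Let $n\ge2$, and keep the notation $\mathbf f,f,g$ of the previous proof. In the $k$-th term of $N_n$ we may replace $f$ by $X_kf$, because $k_{n-1}\le k_n<k$. The operator $X_k$ commutes with $\flat$ and $\sharp$, and $\cP(X_kf^\flat,X_kg)=X_k\cP(f^\flat,g)$. Applying \eqref{key} to the $k$-th term and summing in $k$, we find
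\[
N_n(\mathbf f,f,g)=\cP\big(N_{n-1}(\mathbf f,f^\flat),g\big)-N_{n-1}\big(\mathbf f,\cP(f^\flat,g)\big)+N_1\big(N_{n-1}(\mathbf f,f^\sharp),g\big).
\]
The first two terms are again controlled by induction, \eqref{bg}, \eqref{star} and \eqref{para}. For the third we need the quasi-norm $\|N_{n-1}(\mathbf f,f^\sharp)\|_{q,xy}$. By \eqref{commute}, applied to each term of $N_{n-1}$, and by \eqref{kk},
\[
\|N_{n-1}(\mathbf f,f^\sharp)\|_{q,xy}^q\sim\E\|N_{n-1}(\mathbf f,U^y_\eps f^\sharp)\|^q_{q,x}.
\]
The induction hypothesis and Jensen's inequality finish the proof as before.
\end{proof}

\subsection*{Decomposition by records}

We now remove the monotonicity. Let $\Gamma_0(f):=f-X_0f$, and for $n\ge1$ let
\[
\Gamma_n(f_0,\dots,f_n):=\sum_{k\ge0}\Pi_n(dX_kf_0,X_kf_1,\dots,X_kf_n).
\]
The $k$-th term is the chain summed over $k_1,\dots,k_n<k$. In it, every factor but the first is $X_k$-measurable, and every factor but the last is $Y_k$-measurable. Hence this term equals $dX_k\Gamma_n(f_0,\dots,f_n)$, and
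\begin{equation}\label{block}
dX_kY_l\,\Gamma_n(f_0,\dots,f_n)=\Gamma_n(dX_kf_0,f_1,\dots,f_{n-1},Y_lf_n),\qquad l\ge k\ge0 .
\end{equation}
For $n=0$ the right side is to be read as $dX_kY_lf_0$.

Given $(k_1,\dots,k_n)$, call $t$ a {\it record} if $k_t\ge k_j$ for all $j<t$. The records $1=t_1<\dots<t_s$ divide $\{1,\dots,n\}$ into the blocks $[t_a,t_{a+1})$, where $t_{s+1}:=n+1$. A tuple has exactly these records if and only if
\[
k_{t_1}\le\dots\le k_{t_s}\qquad\text{and}\qquad k_j<k_{t_a}\ \text{ for }t_a<j<t_{a+1}.
\]
For each block put
\[
g_a:=\Gamma_{t_{a+1}-t_a-1}(f_{t_a},\dots,f_{t_{a+1}-1}).
\]
Fix the scales at the records and sum over the others. By \eqref{block}, the $a$-th block contributes $dX_{k_{t_a}}Y_{k_{t_{a+1}}}g_a$ if $a<s$, and the last block contributes $dX_{k_{t_s}}g_s$. Consequently, for $n\ge1$,
\begin{equation}\label{records}
\begin{split}
\Pi_n(f_0,\dots,f_n)&=\sum M_s(f_0,g_1,\dots,g_s),\\
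\Gamma_n(f_0,\dots,f_n)&=\sum N_s(f_0,g_1,\dots,g_s).
\end{split}
\end{equation}
Both sums run over the $2^{n-1}$ partitions of $\{1,\dots,n\}$ into intervals.

\begin{lemma}\label{gamma}
For $n\ge0$ and $0<p_i<\infty$,
\[
\|\Gamma_n(f_0,\dots,f_n)\|_{p,*}\lesssim\prod_{i=0}^n\|f_i\|_{p_i,xy}.
\]
\end{lemma}

\begin{proof}
The case $n=0$ follows from \eqref{star}. For $n\ge1$, the functions $g_a$ involve only $\Gamma_0,\dots,\Gamma_{n-1}$. So the induction hypothesis, \eqref{records} and Lemma \ref{lead} give the required bound for $\|\Gamma_n\|_{p,x}$, and hence for $\|\Gamma_n\|_p$. By \eqref{block} and Khintchine's inequality for double sums,
\begin{align*}
S^{xy}\big(\Gamma_n(f_0,\dots,f_n)^\sharp\big)&\le\Big(\sum_{k,l\ge-1}|\Gamma_n(dX_kf_0,f_1,\dots,f_{n-1},dY_lf_n)|^2\Big)^{1/2}\\
&\lesssim\big(\E|\Gamma_n(U^x_\eps f_0,f_1,\dots,f_{n-1},U^y_{\eps'}f_n)|^p\big)^{1/p},
\end{align*}
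with $\eps,\eps'$ independent. Integrate the $p$-th power and apply the $L^p$ bound just proved. The signs do not change the quasi-norms $\|\cdot\|_{p_i,xy}$, so the lemma follows.
\end{proof}

\subsection*{Conclusion}

The estimate for $\Pi_n$ follows from \eqref{records} and Lemmas \ref{mono} and \ref{gamma}.

For $C_n$, split the sum \eqref{cycle} according to the nonempty set of indices $i$ at which $k_i$ is maximal. This set cuts the cycle into $s\geq1$ arcs, each beginning at one of its elements. Let $g_a$ be the value of the appropriate operator $\Gamma$ on the functions of the $a$-th arc. By \eqref{block} with $l=k$, the corresponding part of $C_n$ is
\[
\sum_{k\ge0}\prod_{a=1}^sdX_kY_kg_a=\sum_{k\ge0}\prod_{a=1}^sdX_kg_a^\flat .
\]
If $s=1$, this equals $g_1^\flat$. If $s\ge2$, its modulus is at most $\prod_aS^xg_a^\flat$. In both cases H\"older's inequality, \eqref{bg}, \eqref{star} and Lemma \ref{gamma} give the desired bound. This proves Theorem \ref{model}, given Theorem \ref{one}.

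\section{Exponential bounds for the one-parameter twisted paraproduct}

It remains to prove Theorem \ref{one}. We derive it from the following distributional inequality.

\begin{theorem}\label{exp}
Let $f,g$ be real, with $Y_0f=X_0g=0$, $S^yf\le1$ and $S^xg\le1$. Put $\Omega:=\{S^yf>0\}\cup\{S^xg>0\}$. There are absolute constants $C,c>0$ such that
\[
|\{|\Pi_1(f,g)|>\lambda\}|\le Ce^{-c\lambda}|\Omega|\qquad\text{for all }\lambda>0 .
\]
\end{theorem}

Write $\Pi:=\Pi_1(f,g)$ and $E:=\{|\Pi|>\lambda\}$. Then $E\subseteq\Omega$, and we may assume that $E$ is nonempty. Set
\[
\delta:=|E|/|\Omega|,\qquad L:=\log(e/\delta),\qquad h:=1_E\sgn\Pi .
\]
It suffices to show that
\begin{equation}\label{goal}
\int h\,\Pi\,dx\,dy\lesssim L|E|,
\end{equation}
because this gives $\lambda\lesssim\log(e/\delta)$.

We work with the measure $d\mu:=w\,dx\,dy$, where $w:=\delta+1_E$. Note that $\mu(\Omega)=2|E|$ and that $\sigma:=h/w$ satisfies $|\sigma|\le1$. The conditional expectations with respect to $\mu$ are
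\[
\bX_k\phi:=\frac{X_k(w\phi)}{X_kw},\qquad\bY_k\phi:=\frac{Y_k(w\phi)}{Y_kw}.
\]
Until Theorem \ref{exp} is proved, $\|\cdot\|_q$ denotes the norm of $L^q(\mu)$. The main step is an estimate for the seminorm
\[
\mathcal Q(F):=\Big(\sum_{k\ge0}\big\|\bX_{k+1}(\sigma\bY_{k+1}F)-\bX_k(\sigma\bY_kF)\big\|_2^2\Big)^{1/2}.
\]

\begin{lemma}\label{Q}
If $F$ is real and $|F|\le1_\Omega$, then $\mathcal Q(F)\lesssim L\,\|F\|_2^{2/3}|E|^{1/6}$.
\end{lemma}

\begin{proof}
We bound $\mathcal Q(F)$ by the derivative of an analytic function. On the real axis this function is controlled by orthogonality. Off the axis it obeys a crude bound, of which only the logarithm will matter.

For complex $|z|<1$, let $u_k,v_k$ solve
\begin{equation}\label{system}
u_k=\bY_k(F+z\sigma v_k),\qquad v_k=z\,\bX_k(\sigma u_k).
\end{equation}
The Neumann series shows that the solution is unique and analytic in $z$. For $|z|\le1/2$ it satisfies $|u_k|,|v_k|\le2$ and $\|u_k\|_2+\|v_k\|_2\le2\|F\|_2$. Consider
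\[
Z(z):=(u_{k+1}-u_k,\ v_{k+1}-v_k)_{k\ge0},
\]
with values in the Hilbert space $\ell^2(L^2(\mu)\oplus L^2(\mu))$. The derivative of $v_k$ at $z=0$ is $\bX_k(\sigma\bY_kF)$. Hence $\mathcal Q(F)\le\|Z'(0)\|$.

\smallskip
{\it Step 1: real $z$.} For $z\in[-1/2,1/2]$, the form
\[
[(u,v),(u',v')]:=\int\big(uu'+vv'-z\sigma(uv'+vu')\big)\,d\mu
\]
is an inner product on real pairs, uniformly equivalent to the usual one. Let $V_k$ be the space of pairs $(u',v')$ with $u'$ $Y_k$-measurable and $v'$ $X_k$-measurable. These spaces increase with $k$. By \eqref{system}, $(u_k,v_k)\in V_k$ and
\[
[(u_k,v_k),(u',v')]=\int Fu'\,d\mu\qquad\text{for all }(u',v')\in V_k .
\]
So the $k$-th entry of $Z(z)$ lies in $V_{k+1}$ and is orthogonal to $V_k$. By Pythagoras' theorem,
\begin{equation}\label{real}
\|Z(z)\|\lesssim\|F\|_2,\qquad-1/2\le z\le1/2 .
\end{equation}

\smallskip
{\it Step 2: complex $z$.} We claim that
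\begin{equation}\label{complex}
\|Z(z)\|^2\lesssim\delta^{-7}|E|,\qquad|z|\le1/2 .
\end{equation}
Subtract the equations \eqref{system} for $k+1$ and $k$, and absorb the terms which contain the differences. This gives
\[
\|u_{k+1}-u_k\|_2+\|v_{k+1}-v_k\|_2\lesssim\|(\bY_{k+1}-\bY_k)(F+z\sigma v_k)\|_2+\|(\bX_{k+1}-\bX_k)(\sigma u_k)\|_2 .
\]
The term $F$ contributes at most $\|F\|_2^2\le2|E|$ to the sum of squares. Next,
\[
(\bX_{k+1}-\bX_k)(\sigma u_k)=\frac{dX_k(hu_k)-\bX_k(\sigma u_k)\,dX_k1_E}{X_{k+1}w},
\]
and there is a symmetric formula for $(\bY_{k+1}-\bY_k)(\sigma v_k)$. We have $\delta\le w\le2$ and $\sum_k\int|dX_k1_E|^2\,dx\,dy\le|E|$. Thus \eqref{complex} will follow from
\begin{equation}\label{crude}
\sum_{k\geq0}\int|dX_k(hu_k)|^2\,dx\,dy\lesssim\delta^{-4}|\Omega|
\end{equation}
and the same bound for $dY_k(hv_k)$. The latter is proved identically, with the variables exchanged and the term $F$ absent.

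To prove \eqref{crude} we adapt the telescoping argument of Kova\v c \cite{K}. Let $b:=(h,wF)$. This $\R^2$-valued function vanishes off $\Omega$ and satisfies $|b|^2\le5$. Write $\E_{x\in I}$ for a Lebesgue average, and let $r_I$ equal $1$ and $-1$ on the two halves of $I$. Put $\beta_J(x):=\E_{y\in J}1_E(x,y)$.

On a dyadic square $I\times J$ of side $2^{-k}$, the function $u_k$ depends only on $x$, the function $v_k$ depends only on $y$, and
\[
u_k(x)=\frac{\E_{y'\in J}\big[(wF)(x,y')+z\,h(x,y')v_k(y')\big]}{\delta+\beta_J(x)} .
\]
Also $|dX_k(hu_k)|=|\E_{x\in I}r_I(x)h(x,y)u_k(x)|$ there. Since $|v_k|\le2$, the Cauchy--Schwarz inequality bounds the mean of $|dX_k(hu_k)|^2$ over $I\times J$ by a multiple of
\[
\Theta(I,J):=\E_{y,y'\in J}\Big|\E_{x\in I}\,r_I(x)\frac{b(x,y)\otimes b(x,y')}{\delta+\beta_J(x)}\Big|^2 .
\]

For a large absolute constant $C_0$, the function
\[
\Phi(a,s,t):=\frac{a^2}{(\delta+s)(\delta+t)}+C_0\delta^{-4}(a^2+s^2+t^2)
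\]
is convex on $[-5,5]\times[0,1]^2$, because the second derivatives of its first term are $O(\delta^{-4})$. For arbitrary dyadic intervals $I,J$ define
\[
\cB(I,J):=\E_{x,x'\in I}\,\Phi\big(\E_{y\in J}\,b(x,y)\cdot b(x',y),\ \beta_J(x),\ \beta_J(x')\big)\ge0 .
\]
By convexity, the mean of $\cB$ over the two halves of $J$ is at least $\cB(I,J)$. On the other hand, expanding the squares gives
\begin{multline*}
\cB(I,J)=\E_{y,y'\in J}\Big|\E_{x\in I}\frac{b(x,y)\otimes b(x,y')}{\delta+\beta_J(x)}\Big|^2\\
+C_0\delta^{-4}\Big(\E_{y,y'\in J}\big|\E_{x\in I}\,b(x,y)\otimes b(x,y')\big|^2+2\,\E_{x\in I}\beta_J(x)^2\Big).
\end{multline*}
By the parallelogram law, the mean of $\cB$ over the two halves of $I$ is at least $\cB(I,J)+\Theta(I,J)$. Halving first $I$ and then $J$, we see that the mean of $\cB$ over the four children of a square is at least $\cB+\Theta$. Summing over all dyadic squares and telescoping, we get
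\[
\sum_{|I|=|J|}|I||J|\,\Theta(I,J)\le\int\Phi(|b|^2,1_E,1_E)\,dx\,dy\lesssim\delta^{-4}|\Omega| .
\]
This proves \eqref{crude} and \eqref{complex}.

\smallskip
{\it Step 3: the derivative at the origin.} We may assume $F\neq0$. Let $A:=C\|F\|_2$ and $B:=2C\delta^{-4}|E|^{1/2}$, so that $A\le B$. For large $C$, these numbers bound $\|Z\|$ on $[-1/2,1/2]$ and on the disc $|z|\le1/2$ respectively, by \eqref{real} and \eqref{complex}.

The function $\log\|Z\|$ is subharmonic. In either half-disc, the harmonic measure of the semicircle at $z$ is at most $C'|z|$. The two-constants theorem therefore gives $\|Z(z)\|\le A(B/A)^{C'|z|}$. Apply Cauchy's estimate on the circle of radius $1/(4\log(e+B/A))$ to obtain
\[
\|Z'(0)\|\lesssim A\log(e+B/A)\lesssim\|F\|_2\Big(L+\log\Big(e+\frac{|E|^{1/2}}{\|F\|_2}\Big)\Big).
\]
Since $\|F\|_2^2\le2|E|$, the right side is $O(L\|F\|_2^{2/3}|E|^{1/6})$.
\end{proof}

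\subsection*{Proof of Theorem \ref{exp}}

We first convert $f$ and $g$ into $\mu$-martingales, by the discrete Girsanov transformation. Let $\rho_k:=dY_kw/Y_kw$, so that $|\rho_k|<1$ and $\rho_k^2$ is $Y_k$-measurable. Then
\[
d_k:=\bY_k(dY_kf)=\rho_k\,dY_kf .
\]
Hence $F_k:=Y_kf-\sum_{0\le j<k}d_j$ is a $\mu$-martingale starting at $0$. Call its final value $F$, and put $F^*:=\sup_k|F_k|$. Its square function is at most $2\cdot1_\Omega$. So $F$ vanishes off $\Omega$, and the inequalities of Burkholder and Doob give
\begin{equation}\label{F4}
\|F^*\|_4\lesssim|E|^{1/4}.
\end{equation}

To control the drift, observe that
\[
\bY_k\log\frac{Y_{k+1}w}{Y_kw}=\tfrac12\big[(1+\rho_k)\log(1+\rho_k)+(1-\rho_k)\log(1-\rho_k)\big]\ge\tfrac12\rho_k^2 .
\]
The logarithms telescope and $\delta\le w\le2$. Therefore $\bY_j\sum_{k\ge j}\rho_k^2\le2L$ for every $j$. Put $a_k:=\rho_k^2\,1_{\{dY_kf\ne0\}}$; the set appearing here is $Y_k$-measurable. Conditioning on the first $j$ with $dY_jf\ne0$ gives $\int\sum_ka_k\,d\mu\le2L\mu(\Omega)$. It follows that
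\[
\int\Big(\sum_ka_k\Big)^2d\mu\le2\sum_j\int a_j\sum_{k\ge j}a_k\,d\mu\le8L^2\mu(\Omega).
\]
Since $S^yf\le1$, the function $V:=\sum_k|d_k|$ is at most $(\sum_ka_k)^{1/2}$. Thus
\begin{equation}\label{V4}
\|V\|_4\lesssim L^{1/2}|E|^{1/4}.
\end{equation}
Define $G_k,G,G^*,V'$ from $g$ in the same way, using the variable $x$. They satisfy the same bounds.

Let $\widetilde\Pi:=\sum_{k}F_k(G_{k+1}-G_k)$. Summation by parts gives
\[
|\Pi-\widetilde\Pi|\le2VG^*+(F^*+V)V' .
\]
By \eqref{F4}, \eqref{V4} and H\"older's inequality, this error contributes $O(L|E|)$ to \eqref{goal}. For the main term,
\[
\int h\,\widetilde\Pi\,dx\,dy=\sum_k\int(\bX_{k+1}-\bX_k)(\sigma F_k)\cdot(G_{k+1}-G_k)\,d\mu ,
\]
and
\[
(\bX_{k+1}-\bX_k)(\sigma F_k)=\big[\bX_{k+1}(\sigma F_{k+1})-\bX_k(\sigma F_k)\big]-\bX_{k+1}\big(\sigma(F_{k+1}-F_k)\big).
\]
So the main term is at most $(\mathcal Q(F)+\|F\|_2)\|G\|_2$, and $\|F\|_2,\|G\|_2\lesssim|E|^{1/2}$.

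Finally, split $F=\sum_{j\ge0}F^{(j)}$, where $F^{(0)}:=F1_{\{|F|\le1\}}$ and $F^{(j)}:=F1_{\{2^{j-1}<|F|\le2^j\}}$ for $j\ge1$. By \eqref{F4}, $\|F^{(j)}\|_2\lesssim2^{-j}|E|^{1/2}$. Lemma \ref{Q}, applied to $2^{-j}F^{(j)}$, gives $\mathcal Q(F^{(j)})\lesssim2^{-j/3}L|E|^{1/2}$. Hence $\mathcal Q(F)\lesssim L|E|^{1/2}$, and \eqref{goal} follows. \qed

\subsection*{Proof of Theorem \ref{one}}

Norms are again taken with respect to Lebesgue measure. We may assume that $f,g$ are real and that $\|f\|_{p_0,y},\|g\|_{p_1,x}\le1$. The function $X_0g$ does not contribute to $\Pi_1(f,g)$. The function $Y_0f$ contributes $Y_0f\cdot(g-X_0g)$, which is controlled by \eqref{bg}. So we may also assume $Y_0f=X_0g=0$.

We decompose along fibers, in the spirit of \cite{B}. The function $s_k:=(\sum_{j\le k}|dY_jf|^2)^{1/2}$ is $Y_k$-measurable. For $a\in\Z$ put
\[
f_a:=\sum_{k\geq0}1_{\{2^{a-1}<s_k\le2^a\}}\,dY_kf,\qquad O_a:=\{S^yf>2^{a-1}\}.
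\]
Then $f=\sum_af_a$ and $S^yf_a\le2^a1_{O_a}$. Define $g_b$ and $O'_b$ similarly. The numbers $\alpha_a:=2^{ap_0}|O_a|$ and $\alpha'_b:=2^{bp_1}|O'_b|$ have bounded sums.

The function $t_{ab}:=2^{-a-b}|\Pi_1(f_a,g_b)|$ is supported in $O_a\cap O'_b$. By Theorem \ref{exp}, $\int t_{ab}^s\lesssim_s|O_a|+|O'_b|$ for every $0<s<\infty$. H\"older's inequality on $O_a\cap O'_b$ then gives
\[
\int t_{ab}^{2p}\lesssim_\theta|O_a|^\theta|O'_b|^{1-\theta}\qquad\text{for every }0<\theta<1 .
\]
Fix a small $\gamma>0$ and take $\theta=p/p_0\pm\gamma$, with the sign of $ap_0-bp_1$. We obtain
\begin{equation}\label{sum}
\sum_{a,b}2^{(a+b)p}\int t_{ab}^{2p}\lesssim\sum_{a,b}(\alpha_a+\alpha'_b)\,2^{-\gamma|ap_0-bp_1|}\lesssim1 .
\end{equation}
On the other hand, $\sum_{a,b}2^{(a+b)/2}1_{O_a}1_{O'_b}\lesssim(S^yf\cdot S^xg)^{1/2}$. Hence
\[
|\Pi_1(f,g)|\lesssim(S^yf\cdot S^xg)^{1/2}\,\sup_{a,b}2^{(a+b)/2}t_{ab}.
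\]
Both factors are bounded in $L^{2p}$, the first by H\"older's inequality and the second by \eqref{sum}. This proves Theorem \ref{one}, and with it Theorems \ref{model}, \ref{main2} and \ref{main}. \qed

\section{Generalizations}

We close with two extensions. The first concerns symbols which violate \eqref{mih}. Let
\[
m(\xi,\eta):=\int_0^1\sgn(\xi+\alpha\eta)\,d\alpha
\]
be the symbol of the first Calder\'on commutator. If every $m_i$ equals $m$ and $f_i=\partial_yA_i$, then \eqref{T} is a constant multiple of the {\it cyclic commutator}
\begin{equation}\label{comm}
p.v.\int_{\R^n}\prod_{i=1}^n\big(A_i(x+t_i,y+t_{i+1})-A_i(x+t_i,y)\big)\,\frac{dt_1}{t_1^2}\cdots\frac{dt_n}{t_n^2}.
\end{equation}
The one-parameter twisted operator with symbol $m$ was studied by Durcik and Roos \cite{DR}.

\begin{theorem}
As an $n$-linear map of $\partial_yA_1,\dots,\partial_yA_n$, the expression \eqref{comm} is bounded from $L^{p_1}\times\dots\times L^{p_n}$ into $L^p$ for all H\"older exponents with $1<p_i<\infty$ and $p>1/2$.
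\end{theorem}

\begin{proof}
We recall the computation of Fourier coefficients from \cite{M1}. Away from the origin, $m$ is locally constant near the line $\eta=0$, and off this line it equals $(|\xi+\eta|-|\xi|)/\eta$. Hence $\chi m=a_0+a_1|\xi|+a_2|\xi+\eta|$, with smooth functions $a_j$ supported in $(-4,4)^2$. Since $m$ is homogeneous of degree $0$, integration by parts gives, for every $N$,
\[
\sup_k|c_{k,(s,t)}|\lesssim_N\jb s^{-2}\big(\jb t^{-N}+\jb{t-s}^{-N}\big).
\]
Thus $[m]_r<\infty$ for $r>1/2$, and Theorem \ref{main2} applies.
\end{proof}

The second extension allows fibers of any dimension.

\begin{theorem}
Theorem \ref{main} remains true for $x,\xi_j\in\R^{d_1}$ and $y,\eta_j\in\R^{d_2}$, provided that \eqref{mih} holds for $|\alpha|\le n(d_1+d_2)$.
\end{theorem}

\begin{proof}
The Fourier expansion, the estimate \eqref{jsw}, and Lemmas \ref{shift} and \ref{links} hold in every dimension, with dyadic cubes in place of intervals. As in Lemma \ref{linkbound}, the problem reduces to Lebesgue estimates for chains and cycles on a product of two unit cubes. Adding dummy variables, we may assume $d_1=d_2=d$.

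Pass from each generation of cubes to the next by $d$ bisections. This produces a filtration isomorphic to the dyadic filtration of $[0,1)$. Its averages $\sE'_j$ and differences $\sD'_j$ satisfy $\sE_k=\sE'_{dk}$ and
\[
\sum_k\sD_k\otimes\sE_k=\sum_j\sD'_j\otimes\sE'_j-\sum_j\sD'_j\otimes\big(\sE'_j-\sE'_{d\lfloor j/d\rfloor}\big).
\]
The first sum on the right is a dyadic link for the new filtration. The second is a square link, by Paley's inequality. The proof of Lemma \ref{linkbound} now applies.
\end{proof}

Our argument uses the fact that every factor of the symbol couples a horizontal frequency to a vertical one. It does not settle the broader question in \cite{BD} about paraproducts with arbitrary order relations among all $2n$ frequency scales.

\end{document}
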